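# Normalizers of constant-base odometers and self-similar substitutions in every dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a free minimal action of $\mathbb Z^d$ on a compact space $X$. For $M\in GL_d(\mathbb Z)$, an *$M$-symmetry* is a homeomorphism $\phi$ of $X$ with $\phi S^u=S^{Mu}\phi$ for all $u$. The symmetries form the normalizer $\mathcal N(X)$, and their matrices form the *linear representation group* $\mathrm{Lin}(X)$.

An *expansion* is an integer matrix $L$ whose eigenvalues all have modulus greater than $1$. Its odometer is $\Omega_L=\varprojlim \mathbb Z^d/L^n\mathbb Z^d$. Let $F\ni0$ be a set of representatives of $\mathbb Z^d/L\mathbb Z^d$, and put $F_n=F+LF+\dots+L^{n-1}F$, with $F_0=\{0\}$. Self-maps $\zeta_e$ ($e\in F$) of a finite alphabet $\Sigma$ define a constant-shape substitution by
$$(\zeta x)(e+Lu)=\zeta_e(x(u)).$$
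A *substitution* will always be primitive and aperiodic, with $(F_n)$ a Følner sequence, as in [CP]. The shift is $(S^ux)(v)=x(u+v)$.

### Previous results

Cabezas and Petite [CP] have two main theorems.

* Their Theorem 3.3 classifies the groups $\mathrm{Lin}(\Omega_L)$ for $d=2$.
* Their Theorem 4.1 constructs, for $|\det L|\ge3$, one substitutive almost 1-to-1 extension of $\Omega_L$ and computes its normalizer $\mathbb Z^d\rtimes N_L$. For scalar $L$ one has $N_L=GL_d(\mathbb Z)$. In general $N_L$ can have infinite index in $\mathrm{Lin}(\Omega_L)$.

They close by asking whether $\mathrm{Lin}(X)$ is computable for an arbitrary substitution.

For odometers, Sabitova [S1, S2] found an eigenspace criterion valid in all dimensions, with consequences for commutativity and computability. Gómez and Petite [GP] used semicocycles to build low-complexity Toeplitz subshifts with the largest possible normalizer, over residually finite groups.

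For substitutions, $\mathrm{Lin}(X)$ is known to be finite under geometric or combinatorial hypotheses [C, BLM1]. Symmetries of radius zero are studied in [BLM2]. Cabezas and Leroy [CL] decide conjugacy of substitutions with the same expansion. This tests one matrix commuting with $L$ at a time, but does not determine the group.

### New results

The first theorem extends the classification of [CP] to all dimensions. It also realizes the *whole* group of the odometer on a substitution.

**Theorem 1.** Let $d\ge1$.

(a) A group $G\le GL_d(\mathbb Z)$ equals $\mathrm{Lin}(\Omega_L)$ for some expansion $L$ if and only if $G=A\cap GL_d(\mathbb Z)$, where $A\subseteq M_d(\mathbb Q)$ is a unital subalgebra containing a matrix with $d$ distinct eigenvalues.

(b) For every expansion $L$ there is a substitution on two letters, with an expansion $L'\in\mathbb Z[L]$ satisfying $\Omega_{L'}=\Omega_L$, whose subshift $X$ is a coalescent almost 1-to-1 extension of $\Omega_L$ with
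$$\mathcal N(X)=\mathbb Z^d\rtimes \mathrm{Lin}(\Omega_L).$$

For $d=2$ the algebras in (a) are $M_2(\mathbb Q)$, the stabilizers of rational lines, copies of $\mathbb Q\times\mathbb Q$, and quadratic fields. These give the cases found in [CP]. Part (b) is optimal: no substitution with this odometer has a larger linear representation group (Lemma 8).

The next two theorems concern arbitrary substitutions. For a finite family $\mathcal U$ of pairs $V_i\subseteq U_i$ of subspaces of $\mathbb Q^d$, define the group
$$\Gamma_{\mathcal U}=\{M\in GL_d(\mathbb Z):(M-I)U_i\subseteq V_i\text{ for all }i\}.$$
Let $\mathcal Z_L$ be the group of matrices in $GL_d(\mathbb Z)$ that commute with some positive power of $L$.

**Theorem 2.** Let $X$ be the subshift of any substitution with expansion $L$, and let $G=\mathrm{Lin}(X)\cap\mathcal Z_L$.

(a) There are $\mathcal U$ and $N\geq1$ such that
$$\{M\in\Gamma_{\mathcal U}\cap\mathcal Z_L: M\equiv I \bmod N\}$$
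is a subgroup of finite index in $G$.

(b) An algorithm computes from the substitution the family $\mathcal U$, the integer $N$, coset representatives for this subgroup, and a finite generating set of $G$.

(c) We have $G=\mathrm{Lin}(X)$ in each of the following cases:

* $L$ is a similarity for some Euclidean norm, for example a scalar matrix;
* $L$ is diagonalizable over $\mathbb C$ and no eigenvalue divides, as an algebraic integer, a power of a different eigenvalue.

**Theorem 3.** For every $\mathcal U$ there is a substitution with expansion $4I$ for which $\Gamma_{\mathcal U}$ is a subgroup of finite index in $\mathrm{Lin}(X)$. Hence, up to commensurability, the linear representation groups of substitutions with scalar expansion are exactly the groups $\Gamma_{\mathcal U}$.

In the cases of Theorem 2(c), this answers the closing question of [CP]. It also shows that $\mathrm{Lin}(X)$ is then arithmetic, hence finitely presented [PR, Theorem 4.2].

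**Corollary 4.** Consider substitutions with scalar expansion and $d\ge2$.

(a) Either a finite-index subgroup of $\mathrm{Lin}(X)$ preserves a proper nonzero rational subspace, or $\mathrm{Lin}(X)$ is a congruence subgroup of $GL_d(\mathbb Z)$.

(b) If $d=2$, then $\mathrm{Lin}(X)$ is finite, virtually generated by a shear, or a congruence subgroup. In particular, a single hyperbolic symmetry forces finite index in $GL_2(\mathbb Z)$.

(c) The unit group of any unital ring with additive group $\mathbb Z^n$ is isomorphic to a finite-index subgroup of some $\mathrm{Lin}(X)$, with $d=2n$.

For expansions outside Theorem 2(c), there can be symmetries whose matrices commute with no power of $L$. The shears for $L=\mathrm{diag}(2,4)$ in [CP] are examples. Theorem 2 does not describe these.

Throughout, $|\cdot|$ denotes the maximum norm on vectors and $\|\cdot\|$ its operator norm, unless stated otherwise.

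## 2. Proof of Theorem 1

For eigenvalues $\lambda,\mu$ of $L$, write $\lambda\preceq\mu$ if $\lambda$ divides a power of $\mu$. Equivalently, every prime of the splitting field that contains $\lambda$ also contains $\mu$. Let $W_\lambda\subseteq\overline{\mathbb Q}^{\,d}$ be the generalized eigenspace, and define the unital algebra
$$A_L=\Big\{a\in M_d(\mathbb Q): aW_\mu\subseteq\bigoplus_{\lambda\preceq\mu}W_\lambda\text{ for all }\mu\Big\}.$$
The following is a form of Sabitova's criterion.

**Lemma 5.** An integer matrix $a$ extends continuously to $\Omega_L$ if and only if $a\in A_L$. Hence $\mathrm{Lin}(\Omega_L)=A_L\cap GL_d(\mathbb Z)$.

*Proof.* For each prime $p$ there is a Fitting decomposition $\mathbb Z_p^d=T_p\oplus I_p$, where $L^n\to0$ on $T_p$ and $L$ is invertible on $I_p$. Then $\Omega_L=\prod_p\mathbb Z_p^d/I_p$. Since $\mathbb Z^d$ is dense in $\prod_p\mathbb Z_p^d$, the matrix $a$ extends exactly when it preserves every $I_p$.

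After extending scalars, this says that $a$ preserves $\bigoplus_{\lambda\notin\mathfrak p}W_\lambda$ for every prime $\mathfrak p$ of the splitting field. Elements of $A_L$ do so. Conversely, the intersection of these spaces over all $\mathfrak p\not\ni\mu$ is $\bigoplus_{\lambda\preceq\mu}W_\lambda$.

Finally, an $M$-symmetry of $\Omega_L$, composed with a translation so that it fixes $0$, is a continuous extension of $M$. Also, $M\in A_L$ implies $M^{-1}\in A_L$. ∎

Both parts of Theorem 1 rest on a construction of expansions with prescribed valuations.

**Lemma 6.** Let $b\in M_d(\mathbb Z)$ have eigenvalues $\beta_1,\dots,\beta_d$ in a number field $\mathbb K$. Let $r\ge2$ be an integer and $g\in\mathbb Z[t]$, and suppose that no $g(\beta_i)$ is coprime to $r$. Then there are $m\ge1$ and $P\in\mathbb Z[t]$ such that $P(b)$ is an expansion and, for every prime $\mathfrak p$ of $\mathbb K$,
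$$v_{\mathfrak p}(P(\beta_i))=\begin{cases}m\,v_{\mathfrak p}(r)&\text{if }g(\beta_i)\in\mathfrak p,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Put $\beta=(\beta_i)\in\mathbb K^d$. The algebra $\mathbb Q[\beta]$ is a product of number fields. Let $\mathcal O$ be its maximal order. Consider the ideal $\prod\mathfrak q^{v_{\mathfrak q}(r)}$, where $\mathfrak q$ runs over the maximal ideals of $\mathcal O$ containing $r$ and $g(\beta)$. Some positive power of it is principal, with generator $\gamma$.

By hypothesis, $\gamma$ has norm of absolute value greater than $1$ in each field factor. By Dirichlet's unit theorem, multiplying $\gamma^n$ by a unit brings the logarithms of its archimedean absolute values within a bounded distance of their mean, in each factor. These means tend to infinity with $n$. So we may assume that all archimedean absolute values of $\gamma$ exceed $1$.

It remains to find a positive power of $\gamma$ in $\mathbb Z[\beta]$. Choose an integer $c\geq1$ with $c\mathcal O\subseteq\mathbb Z[\beta]$. Choose $g'\in\mathbb Z[t]$ congruent to $g$ modulo the primes dividing $r$, and to $1$ modulo the other primes dividing $c$. Then $\gamma$ and $g'(\beta)$ lie in the same maximal ideals of the finite ring $\mathcal O/c\mathcal O$. For suitable $n$ their $n$-th powers are idempotent in this ring, and therefore equal. Hence $\gamma^n\in\mathbb Z[\beta]$, and we write $\gamma^n=P(\beta)$. ∎

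### Proof of (a)

The algebra $A_L$ contains the rational commutant of the semisimple part of $L$. Over $\overline{\mathbb Q}$ this commutant is $\prod_\lambda\mathrm{End}(W_\lambda)$. The discriminant of the characteristic polynomial does not vanish identically on it, so it is nonzero at a rational point. With Lemma 5, this proves necessity.

Conversely, let $b\in A$ be an integer matrix with distinct eigenvalues $\beta_i$, splitting field $\mathbb K$ and spectral projections $\pi_i$. Write $i\trianglelefteq j$ if $\pi_i(A\otimes\mathbb K)\pi_j\ne0$. The $\pi_i$ belong to $A\otimes\mathbb K$. So, in an eigenbasis, $A\otimes\mathbb K$ is spanned by the matrix units $E_{ij}$ with $i\trianglelefteq j$, and $\trianglelefteq$ is a Galois-invariant preorder.

Choose distinct primes $p_0,\dots,p_d$ that split completely in $\mathbb K$ and do not divide the discriminant of $b$. Choose primes $\mathfrak p_j\mid p_j$ of $\mathbb K$. The $\beta_i$ have distinct residues in $\mathcal O_{\mathbb K}/\mathfrak p_j=\mathbb F_{p_j}$. By the Chinese remainder theorem there is $g\in\mathbb Z[t]$ with $g\equiv0\bmod p_0$ and
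$$g(\beta_i)\notin\mathfrak p_j\iff i\trianglelefteq j\qquad(1\le i,j\le d).$$

Apply Lemma 6 with $r=p_0\cdots p_d$, and put $L=P(b)$ and $\lambda_i=P(\beta_i)$. By Galois invariance, each set $\{i:\lambda_i\notin\mathfrak p\}$ is empty, is everything, or has the form $\{i:i\trianglelefteq j\}$. Every set of the last form occurs. Thus $\lambda_i\preceq\lambda_j$ if and only if $i\trianglelefteq j$, and $A_L=A$. ∎

### Proof of (b)

**The expansion.** Write $\Omega=\Omega_L$. No eigenvalue of $L$ is a unit, since all its conjugates have modulus greater than $1$. So Lemma 6 applies with $b=L$, $g(t)=t$ and $r=|\det L|$.

The matrix $P(L)$ is invertible on every $I_p$. On $T_p\otimes\mathbb Q_p$, the eigenvalues of $r^{-m}P(L)$ are units. By Cayley–Hamilton, its positive and negative powers are bounded there, so the lattice $T_p$ has a finite orbit. Also $T_p=0$ for $p\nmid r$. Hence, for some $j\geq1$, the matrix $L'=P(L)^j$ and the integer $\kappa=r^{mj}$ satisfy $L'T_p=\kappa T_p$ for every $p$. It follows that $\Omega_{L'}=\Omega$ and
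$$L'^n\mathbb Z^d=\mathbb Z^d\cap\kappa^n\Omega.\tag{1}$$
In particular, every element of $\mathrm{Lin}(\Omega)$ preserves all these lattices.

**The substitution.** Passing to a power, assume $\|L'^{-1}\|\le1/4$. Let $F=\mathbb Z^d\cap L'[-\frac12,\frac12)^d$. If $z=e+L'w$ with $e\in F$, then $|w|\le|z|/4+1/2$. Thus $\bigcup F_n=\mathbb Z^d$.

Adding a vector of norm at most $1$ to an element of $F_n$ produces carries of norm at most $1$, and a zero digit absorbs such a carry. So the proportion of $F_n$ that leaves $F_n$ is at most $(1-1/|F|)^n$, and $(F_n)$ is Følner.

On $\Sigma=\mathbb Z/2\mathbb Z$ put $\zeta_0(a)=a+1$, and $\zeta_e(a)=0$ for $e\ne0$. This rule is primitive. For $\omega\in\Omega\setminus\{0\}$ let
$$f(\omega)=\max\{n:\omega\in\kappa^n\Omega\}\bmod2.$$
This is a period-doubling semicocycle (compare [GP]). Let $x^a$ equal $f$ on $\mathbb Z^d\setminus\{0\}$ and $a$ at $0$. By (1), $\zeta x^a=x^{a+1}$. So the language of $\zeta$ consists of the patterns of $x^0$ and $x^1$.

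Consider the compact invariant set
$$\widetilde X=\{(\omega,x): x(z)=f(\omega+z)\text{ whenever }\omega+z\ne0\}.$$
Its fibre over $\omega$ has two points if $\omega\in\mathbb Z^d$, and one point otherwise. The one-point fibres are dense, because $f$ takes both values on open sets arbitrarily near $0$. Every nonempty closed invariant subset projects onto $\Omega$, so $\widetilde X$ is minimal.

Moreover, $x$ determines $\omega$. Indeed, $-\omega$ is the only point of $\Omega$ in every neighbourhood of which $x$ takes both values infinitely often. Hence $\widetilde X\cong X$, and $X$ is an aperiodic almost 1-to-1 extension of $\Omega$.

**The normalizer.** Each $M\in\mathrm{Lin}(\Omega)$ preserves $f$. So the maps $x\mapsto x\circ M^{-1}$ give an action of $\mathrm{Lin}(\Omega)$ on $X$ by symmetries.

Conversely, let $\phi:X\to X$ be continuous, with $\phi S^u=S^{Mu}\phi$ for some $M\in GL_d(\mathbb Z)$. Two points in the same fibre differ at one site at most. Their images therefore differ at finitely many sites, and so lie in the same fibre. Thus $\phi$ induces a continuous map of $\Omega$, equal to $u\mapsto Mu+t$ on $\mathbb Z^d$ for some $t\in\Omega$. By Lemma 5, $M\in\mathrm{Lin}(\Omega)$, and after composing we may assume $M=I$.

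The map $\phi$ is onto by minimality, so the fibre over $-t$ has two points. Hence $t\in\mathbb Z^d$, and $\phi=S^t$ on the dense set of one-point fibres. This proves both coalescence and the formula for $\mathcal N(X)$. ∎

## 3. Linear symmetries of automatic configurations

In this section $\|L^{-1}\|\le1/2$, and $\mathcal Z$ is the centralizer of $L$ in $GL_d(\mathbb Z)$. Put $C=\max_{e\in F}|e|$. All elements of $L^{-n}F_n$ have norm at most $C$.

For a map $f$ from $\mathbb Z^d$ to a finite set, put $f_{n,z}(w)=f(z+L^nw)$. Call $f$ *automatic* if
$$Q_f=\{f_{n,z}:n\ge0,\ z\in F_n\}$$
is finite. We use three effective tools.

**(E1) Automata.** Every integer vector is a finite sum $\sum L^ie_i$ with $e_i\in\mathbb Z^d$ and $|e_i|\le C+1$. Read such expansions from the least significant digit. Carries are bounded, so finite automata recognize equality, addition, and the graph of any fixed element of $\mathcal Z$. A map $f$ is automatic exactly when a finite automaton computes it from these expansions. As states one can take bounded translates of the elements of $Q_f$.

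By the basic theorem on automatic structures [KN], every relation first-order definable from these data is recognized by a computable automaton. In particular, first-order sentences are decidable.

**(E2) Affine hulls.** Suppose finitely many sets are generated from finitely many rational points by finitely many rational affine maps between the sets. Their affine hulls over $\mathbb Q$ are computable: apply the maps repeatedly until no hull grows. The same holds over $\mathbb Z$ for integral data. In particular, one can compute generators of a subgroup of $\mathbb Z^d$ recognized by an automaton, by considering the sets of vectors accepted from each state.

**(E3) The Grunewald–Segal algorithms** [GS, Algorithms A and B]. Given a rational representation of $GL_d$ and two rational vectors, one can decide whether an element of $GL_d(\mathbb Z)$ maps the first to the second, and find one if so. One can also compute finitely many generators of the stabilizer in $GL_d(\mathbb Z)$ of a rational vector.

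**Proposition 7.** Let $f$ be automatic.

(a) One can compute $\mathcal U$ and $N$ such that $f\circ M=f$ for every $M$ in
$$\Gamma=\{M\in\Gamma_{\mathcal U}\cap\mathcal Z:M\equiv I\bmod N\}.$$

(b) For every automatic $f'$, the set $\{M\in\mathcal Z:f'\circ M=f\}$ is a finite union of left cosets of $\Gamma$. Representatives of these cosets and generators of $\Gamma$ are computable.

*Proof.* For $s\in Q_f$, let $P_s\le\mathbb Z^d$ be the group of periods of $s$, and set
$$E_s=\{L^{-n}z:z\in F_n,\ f_{n,z}=s\},\qquad V_s=\mathbb QP_s,\qquad U_s=V_s+\operatorname{span}_{\mathbb Q}(E_s-E_s).$$
Let $\mathcal U$ be the family of these pairs. For $e\in F$ put $s_e(w)=s(e+Lw)$. The sets $E_s$ are generated from $0\in E_f$ by the maps
$$E_s\to E_{s_e},\qquad \xi\mapsto L^{-1}(e+\xi).$$
By (E1) and (E2), the groups $P_s$ and the family $\mathcal U$ are computable.

**(a)** Choose $\xi_s\in E_s$, with $\xi_f=0$. Choose $N\ge3$ so that, for every $M\in\Gamma$, the matrix $a=M-I$ satisfies the following for all $s\in Q_f$ and $e\in F$:

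(i) $a\xi_s\in\mathbb Z^d$;

(ii) $a\big(L^{-1}(e+\xi_s)-\xi_{s_e}\big)\in P_{s_e}$;

(iii) $a(w+\xi_s)\in P_s$ whenever $w\in\mathbb Z^d$, $|w|\le C+1$ and $w+\xi_s\in U_s$.

In these conditions $a$ is applied to finitely many rational vectors, and the vector in (ii) lies in $U_{s_e}$. The matrix $a/N$ is integral and maps each $U_s$ into $V_s$. So it suffices to make $N$ divisible by the product of a common denominator of these vectors and all the indices $[V_s\cap\mathbb Z^d:P_s]$.

Fix $z\in\mathbb Z^d$ and write $z=z_n+L^nw_n$ with $z_n\in F_n$. Put
$$s_n=f_{n,z_n},\qquad \alpha_n=s_n(Mw_n+a\xi_{s_n}).$$
Then $\alpha_0=f(Mz)$. We have $w_n=e+Lw_{n+1}$ and $s_{n+1}=(s_n)_e$ for some $e\in F$. Since $M$ commutes with $L$,
$$Mw_n+a\xi_{s_n}=e+L\big(Mw_{n+1}+aL^{-1}(e+\xi_{s_n})\big).$$
By (i) and (ii), $\alpha_n=\alpha_{n+1}$.

For large $n$ we have $|w_n|\le C+1$. So $(s_n,w_n)$ takes some value $(s,w)$ infinitely often. For these $n$, the points $L^{-n}z-w$ lie in $E_s$ and converge to $-w$. Hence $w+\xi_s\in U_s$, and (iii) gives
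$$f(Mz)=\alpha_n=s\big(w+a(w+\xi_s)\big)=s(w)=f(z).$$

**(b)** Let $\omega_s$ be the exterior product of a basis of $P_s$, with $\omega_s=1$ if $P_s=0$. For each $s\in Q_f$ choose finitely many $b\in E_s-E_s$ spanning $U_s$ modulo $V_s$. Let $\mathbf w$ be the tuple consisting of $L$, all the $\omega_s$, and all the $\omega_s\wedge b$.

The group $GL_d$ acts on such tuples by conjugation and by exterior powers. The stabilizer $\Gamma_1$ of $\mathbf w$ in $GL_d(\mathbb Z)$ consists of the elements of $\Gamma_{\mathcal U}\cap\mathcal Z$ with determinant $1$ on every $V_s$. Since $N\ge3$, the group $\Gamma$ is the kernel of reduction modulo $N$ on $\Gamma_1$.

For $s',s''\in Q_{f'}$, the set $\{v:s'(\cdot+v)=s''\}$ is empty or a coset of $P_{s'}$. Compute $C'$ such that each of these finitely many cosets contains a vector of norm at most $C'$.

Now suppose $M\in\mathcal Z$ and $f'\circ M=f$. Let $\xi=L^{-n}z\in E_s$, where $z\in F_n$ and $f_{n,z}=s$. Write $Mz=z'+L^nu$ with $z'\in F_n$, and put $s'=f'_{n,z'}$. Then
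$$s\circ M^{-1}=s'(\cdot+u),\qquad MP_s=P_{s'},\qquad |M\xi-u|\le C.$$
A second point $\tilde\xi\in E_s$ gives in the same way $s''$ and $\tilde u$, with $s'(\cdot+u)=s''(\cdot+\tilde u)$. Hence $M(\xi-\tilde\xi)$ is within distance $2C+C'$ of $P_{s'}$. Consequently
$$M\omega_s=\pm\omega_{s'},\qquad M(\omega_s\wedge b)=\pm\,\omega_{s'}\wedge v\quad\text{for some }|v|\le2C+C'.$$

So $M\mathbf w$ is bounded by a computable constant. A common denominator of $\mathbf w$ is also one for $M\mathbf w$. Thus $M\mathbf w$ lies in a computable finite set, and $M$ lies in one of finitely many left cosets of $\Gamma_1$, hence of $\Gamma$. By (a), the equation $f'\circ M=f$ depends only on the coset $M\Gamma$.

By (E3) we find these cosets of $\Gamma_1$, and generators of $\Gamma_1$. Reduction modulo $N$ gives a transversal for $\Gamma$ in $\Gamma_1$, and Schreier's lemma gives generators of $\Gamma$. Finally, (E1) tests $f'\circ M=f$ for each of the finitely many representatives. ∎

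## 4. Proof of Theorem 2

We shall recode $X$ on a finer lattice so that all symmetries with matrix in $\mathcal Z_L$ act, simultaneously, by an affine map and a permutation of letters. Proposition 7 then applies.

We use the standard facts that $X$ is minimal and that $\zeta$ is recognizable ([C]; see [CP, §2.3.2]). Recognizability means that $\zeta^n:X\to X$ is injective and that the sets $S^e\zeta^n(X)$, $e\in F_n$, partition $X$. Call these clopen sets the *cells of level $n$*. Note that $\zeta S^u=S^{Lu}\zeta$.

Replacing $\zeta$ by a power changes neither $X$ nor $\mathcal Z_L$. So assume that $\|L^{-1}\|\le1/2$ and that no ratio of distinct eigenvalues is a root of unity. Then $t\mapsto t^n$ is injective with nonzero derivative on the spectrum, so $L$ is a polynomial in $L^n$. Thus $\mathcal Z_L$ is the centralizer of every positive power of $L$.

If two letters have the same image under $\zeta$, identify them. This is a conjugacy, because $\zeta$ is injective on $X$. Repeating, we may assume that distinct letters have distinct images. This property passes to powers. Let $C$ be as in Section 3.

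### Step 1. Fixed points

Let $j\in\mathbb Z^d$, and let $B=\{z:|z|\le R\}$ with $R\ge|j|+2C$. If $z+j=e+Lu$ with $e\in F$, then
$$(S^j\zeta x)(z)=\zeta_e(x(u)),\qquad |u|\le(|z|+R)/2.$$
So $S^j\zeta$ induces a self-map of the finite set of $B$-patterns of $X$. Since $|u|<|z|$ for $z\notin B$, iteration extends each fixed pattern to a unique fixed point in $X$. Thus $S^j\zeta$ has finitely many fixed points. In the same way, a periodic pattern for $j=0$ gives a periodic point of $\zeta$. Passing to a power, we fix $x^*\in X$ with $\zeta x^*=x^*$.

The $B$-patterns of $X$ are computable. Start with one that occurs in some $\zeta^n(a)$, and close under the maps induced by $S^e\zeta$, $e\in F$. This produces every $B$-pattern, because $X$ is minimal and the sets $F_n$ contain arbitrarily large balls. So the fixed points of $S^j\zeta$ can be listed.

Each such fixed point $x$ is automatic, with an explicit automaton. Indeed, consider the finite family of configurations $\theta\circ S^ux$, where $\theta:\Sigma\to\Sigma$ and $|u|\le|j|+2C+1$. The displayed formula shows that it is closed under $s\mapsto s(e+L\,\cdot)$ for $|e|\le C+1$.

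### Step 2. Real difference sets

For letters $a,b$, let $K(a,b)\subseteq\mathbb R^d$ be the set of sums $\sum_{i\ge1}L^{-i}e_i$, with $e_i\in F$, such that
$$\zeta_{e_n}\cdots\zeta_{e_1}(a)\ne\zeta_{e_n}\cdots\zeta_{e_1}(b)\quad\text{for all }n\ge0.$$
This is a compact subset of the ball of radius $C$. It is empty if $a=b$. If $a\ne b$, injectivity on letters gives an eventually periodic admissible sequence, so $K(a,b)$ contains a computable rational point. Let $q_0$ be a common denominator of these points.

Directly from the definition,
$$LK(a,b)=\bigcup_{e\in F}\big(e+K(\zeta_ea,\zeta_eb)\big),\qquad K(a,c)\subseteq K(a,b)\cup K(b,c).$$
For $x,y\in X$ define the closed set
$$D(x,y)=\bigcup_{u\in\mathbb Z^d}\big(u+K(x(u),y(u))\big).$$
It is symmetric in $x,y$, and empty if $x=y$. If $x\neq y$, it meets $q_0^{-1}\mathbb Z^d$, and its Hausdorff distance from $\{u:x(u)\ne y(u)\}$ is at most $C$. Moreover,
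$$\begin{gathered}D(S^ux,S^uy)=D(x,y)-u,\qquad D(\zeta x,\zeta y)=LD(x,y),\\ D(x,z)\subseteq D(x,y)\cup D(y,z).\end{gathered}\tag{2}$$
Replacing $\zeta$ by a power does not change $D$.

For any $M$-symmetry $\phi$, put
$$\rho(\phi)=\sup_{x\ne y}d_H\big(D(\phi x,\phi y),\,MD(x,y)\big),$$
where $d_H$ is the Hausdorff distance. This is finite, because $\phi$ and $\phi^{-1}$ are given by local rules.

### Step 3. Symmetries act affinely on difference sets

We use renormalization, a method that goes back to Host and Parreau [HP] and is also used in [C, CL].

Let $\phi$ be an $M$-symmetry with $M\in\mathcal Z_L$. The cells of level $1$ are the minimal sets of the action of $L\mathbb Z^d$, so $\phi$ permutes them. Hence
$$\phi\zeta=S^e\zeta\,(\mathcal R\phi)$$
for a unique $e\in F$ and a unique $M$-symmetry $\mathcal R\phi$. By (2),
$$\rho(\mathcal R\phi)\le(\rho(\phi)+C)/2.$$

The operation $\mathcal R$ is well defined on classes of $M$-symmetries modulo shifts. It is injective on these classes, because an $M$-symmetry is determined by its restriction to $\zeta(X)$.

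Consider first $M=I$. Every automorphism satisfies $\rho(\mathcal R^n\phi)\le2C$ for large $n$. An automorphism with $\rho\le2C$ has a local rule of radius $4C$. Let $h$ be the number of all local rules of that radius. Any finite set of classes is mapped injectively, by some $\mathcal R^n$, into a set of at most $h$ classes. So there are at most $h$ automorphisms modulo shifts.

For any $M\in G$, the $M$-symmetries form a coset of the automorphism group. They therefore fall into at most $h$ classes, which $\mathcal R$ permutes. Replace $\zeta$ by $\zeta^{h!}$. Then **every** symmetry $\phi$ with matrix $M\in G$ satisfies
$$\phi\zeta=S^j\zeta\phi\quad\text{for some }j\in\mathbb Z^d.\tag{3}$$

Put $t=(L-I)^{-1}j$ and $D'(x,y)=D(\phi x,\phi y)-t$. By (2) and (3), $D'(\zeta x,\zeta y)=LD'(x,y)$. Applying this $n$ times gives, for $x\neq y$,
$$d_H\big(D'(x,y),MD(x,y)\big)\le2^{-n}(\rho(\phi)+|t|).$$
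Both sets are closed, so
$$D(\phi x,\phi y)=MD(x,y)+t.\tag{4}$$

Replacing $\phi$ by $S^u\phi$ replaces $j$ by $j-(L-I)u$. So we may take $j$ in a fixed finite set $J\ni0$ of representatives modulo $(L-I)\mathbb Z^d$.

### Step 4. The recoding

Put $q=q_0|\det(L-I)|$ and $\Lambda=q^{-1}\mathbb Z^d$, so that $t\in\Lambda$. On $X\times\Lambda$ define
$$(x,v)\sim(x',v')\iff v'-v\in\mathbb Z^d\ \text{ and }\ v\notin D(x,S^{v'-v}x').$$
By (2) this is an equivalence relation. The class $[x,v]$ depends only on $v$ modulo $\mathbb Z^d$ and on the pattern of $x$ within distance $C$ of $v$. So the set $\mathcal C$ of classes is finite.

This dependence is computable. For $v\in\Lambda$, consider the finite graph on triples $(v,a,b)$ with $|v|\le C$ and $a\ne b$, with edges $(v,a,b)\to(Lv-e,\zeta_ea,\zeta_eb)$. Then $v\in K(a,b)$ exactly when an infinite path starts at $(v,a,b)$.

Define $\hat x\in\mathcal C^\Lambda$ by $\hat x(v)=[x,v]$. The map $x\mapsto\hat x$ is continuous and $\mathbb Z^d$-equivariant. It is injective, because $\hat x$ and $\hat y$ differ exactly on $D(x,y)\cap\Lambda$.

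Let $M\in G$, with $\phi$, $j\in J$ and $t$ as in Step 3. By (4), the map $\sigma:[x,v]\mapsto[\phi x,Mv+t]$ is well defined and injective, so it is a permutation of $\mathcal C$. By (3), $x'=\phi x^*$ is a fixed point of $S^j\zeta$. We obtain
$$\hat x'(Mv+t)=\sigma\big(\hat x^*(v)\big)\qquad(v\in\Lambda).\tag{5}$$

Conversely, suppose (5) holds for some $M\in\mathcal Z_L$, $x'\in X$, $t\in\Lambda$ and permutation $\sigma$. The map
$$y\longmapsto\sigma\circ y\big(M^{-1}(\cdot-t)\big)$$
is a homeomorphism of $\mathcal C^\Lambda$ that intertwines $S^u$ with $S^{Mu}$ and sends $\hat x^*$ to $\hat x'$. By minimality, it maps the copy of $X$ onto itself. Hence $M\in G$.

### Step 5. Proof of (a) and (b)

Put $f(z)=\hat x^*(z/q)$. Form the finite list of configurations
$$f'(z)=\sigma^{-1}\Big(\hat x'\big(z/q+(L-I)^{-1}j\big)\Big),$$
where $j\in J$, $x'$ is a fixed point of $S^j\zeta$ in $X$, and $\sigma$ is a permutation of $\mathcal C$. The list contains $f$. Each $f'$ is first-order definable from $x'$, so it is automatic with a computable automaton, by Step 1 and (E1). Step 4 shows that
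$$G=\bigcup_{f'}\{M\in\mathcal Z_L:f'\circ M=f\}.$$
Proposition 7 now gives (a) and (b). It also shows that
$$\{M\in\mathcal Z_L:\hat x^*\circ M=\hat x^*\}\ \text{ has finite index in }G.\tag{6}$$

### Step 6. Proof of (c)

The second assertion of the next lemma is in the spirit of Kwapisz's work on self-similar tilings [K].

**Lemma 8.** We always have $\mathrm{Lin}(X)\subseteq\mathrm{Lin}(\Omega_L)$. If $L$ is a similarity, then $\mathrm{Lin}(X)\subseteq\mathcal Z_L$.

*Proof.* Let $\phi$ be an $M$-symmetry, $x\in X$ and $R>0$. By minimality there are linearly independent $w_1,\dots,w_d\in\mathbb Z^d$ such that each $D(x,S^{w_i}x)$ misses the ball of radius $R$ about $0$. Put $y_n=\phi\zeta^nx$. Then
$$d_H\big(D(y_n,S^{ML^nw_i}y_n),\ ML^nD(x,S^{w_i}x)\big)\le\rho(\phi).\tag{7}$$
So $y_n$ and $S^{ML^nw_i}y_n$ agree on balls about $0$ whose radii tend to infinity. For fixed $m$ and large $n$, they lie in the same cell of level $m$. This means $ML^nw_i\in L^m\mathbb Z^d$.

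Choose $c\ge1$ with $c\mathbb Z^d\subseteq\sum\mathbb Zw_i$. Then $cML^n\mathbb Z^d\subseteq L^m\mathbb Z^d$ for large $n$, so $cM$ extends continuously to $\Omega_L$. Lemma 5 gives $M\in A_L$, which proves the first assertion.

Now use a Euclidean norm for which $L$ is a similarity of ratio $\lambda$. There is $R_0$ such that $y,y'$ lie in the same cell of level $1$ whenever $D(y,y')$ misses some ball of radius $R_0$. By (2) and induction, they lie in the same cell of level $n$ whenever $D(y,y')$ misses some ball of radius $\lambda^nR_0$.

Take $R>\|M^{-1}\|(R_0+\rho(\phi))$. Then (7) gives $L^{-n}ML^nw_i\in\mathbb Z^d$ for all $n$. These vectors are bounded, so the matrices $L^{-n}ML^n$ take finitely many values. Two of them coincide, and hence $M$ commutes with a positive power of $L$. ∎

This proves the first case of (c). In the second case, $A_L$ is the commutant of $L$, so Lemmas 5 and 8 apply. Theorem 2 is proved. ∎

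## 5. Proof of Theorem 3 and Corollary 4

The following changes to $\mathcal U$ do not affect $\Gamma_{\mathcal U}$. Discard the pairs with $V_i=\mathbb Q^d$. Add the pair $(0,0)$. Split the remaining pairs so that $U_i=V_i+\mathbb Qu_i$, where $u_i\in\mathbb Z^d$ is zero or has primitive image in the lattice $\Lambda_i=\mathbb Z^d/(V_i\cap\mathbb Z^d)$.

**The configuration.** Choose $z_0\in3\mathbb Z^d\setminus\bigcup V_i$. For $z\in\mathbb Z^d\setminus V_i$, let $\nu_i(z)$ be the largest $n$ such that the image of $z$ lies in $2^n\Lambda_i$. Define
$$h_i(z)=\begin{cases}\nu_i(z)\bmod2&z\notin V_i,\\h_i(z_0)&z\in V_i,\end{cases}\qquad
g_i(z)=\begin{cases}h_i(z-2^{\nu_i(z)}u_i)&z\notin V_i,\\g_i(z_0)&z\in V_i.\end{cases}$$
Let $x=(h_i,g_i)_i$, and let $X$ be its orbit closure. We have $x(4z)=x(z)$.

The functions $h_i,g_i$ factor through $\Lambda_i$. Every element of $\Gamma_{\mathcal U}$ induces an automorphism of $\Lambda_i$ fixing the image of $u_i$, so it fixes $x$. Hence $\Gamma_{\mathcal U}\subseteq\mathrm{Lin}(X)$.

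**Minimality and aperiodicity.** Call $z$ *$i$-regular* if, modulo $V_i$, it is neither $0$ nor any $2^nu_i$ with $n\geq0$. Regularity is a $2$-adically open condition, and $h_i,g_i$ are constant near an $i$-regular point. The point $z_0$ is $i$-regular, because its image is nonzero and divisible by $3$.

Fix $z$. For large $j$, the point $z+4^jz_0$ is $i$-regular for every $i$, and
$$x(z+4^jz_0)=x(z).$$
To check the $i$-th component, there are three cases.

* If $z$ is $i$-regular, use local constancy.
* If $z\in V_i$, both sides have the value taken at $z_0$.
* If $z\equiv2^nu_i\not\equiv0$ modulo $V_i$, both sides have the value $(n\bmod2,\ h_i(z_0))$.

So each finite pattern of $x$ recurs along a coset of some $2^n\mathbb Z^d$, and $X$ is minimal.

The period group of $h_i$ is exactly $V_i\cap\mathbb Z^d$. Indeed, if $w\notin V_i$, then $h_i(2w+w)\ne h_i(2w)$. The pair $(0,0)$ therefore shows that $x$ has no nonzero period. By minimality, $X$ is aperiodic.

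**The substitution.** Let $e\in\mathbb Z^d$. If the image of $e$ lies in $4\Lambda_i$, then $h_i(e+4\,\cdot)$ and $g_i(e+4\,\cdot)$ are translates of $h_i$ and $g_i$. Otherwise $\nu_i$ is constant on $e+4\mathbb Z^d$. In that case $h_i(e+4\,\cdot)$ is constant, and $g_i(e+4\,\cdot)$ is constant or a translate of $h_i$.

Hence there is $r$ such that, for $e\in F=\{0,1,2,3\}^d$, the letter $x(e+4w)$ is determined by $e$ and the pattern of $x$ on $w+[-r,r]^d$. Choose $R$ with $R\ge R/4+r+1$, and let $x^*(w)$ be the pattern of $x$ on $w+[-R,R]^d$. Then
$$x^*(e+4w)=\zeta_e(x^*(w))$$
for suitable self-maps $\zeta_e$ of the set of letters occurring in $x^*$. Each $\zeta^n(a)$ is a cube of side $4^n$ in $x^*$. By minimality, $\zeta$ is primitive and its subshift is the orbit closure of $x^*$, which is conjugate to $X$.

**Finite index.** Apply Section 4 with this fixed point $x^*$. By (6), it suffices to show that $\hat x^*\circ M=\hat x^*$ implies $M\in\Gamma_{\mathcal U}$.

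For such $M$ and any $z\in\mathbb Z^d$, we have $0\notin D(S^zx^*,S^{Mz}x^*)$. By (2), the points $S^{4^nz}x^*$ and $S^{4^nMz}x^*$ agree on balls about $0$ whose radii tend to infinity. For large $n$ this gives
$$x(z)=x(4^nz)=x(4^nMz)=x(Mz).$$

So $M$ preserves the period group of each $h_i$, that is, $MV_i=V_i$. Suppose $u_i\ne0$. Outside $V_i$, the points where $g_i$ is not $2$-adically locally constant are exactly those congruent modulo $V_i$ to some $2^nu_i$. The matrix $M$ preserves this set, and it preserves primitivity in $\Lambda_i$. Hence $Mu_i\equiv u_i$ modulo $V_i$. Thus $M\in\Gamma_{\mathcal U}$.

The last sentence of Theorem 3 now follows from Theorem 2. ∎

**Proof of Corollary 4.** (a) The finite-index subgroup in Theorem 2(a) preserves every $U_i$ and $V_i$. Suppose none of these subspaces is proper and nonzero. If some pair has $U_i=\mathbb Q^d$ and $V_i=0$, then $\mathrm{Lin}(X)$ is finite and the first alternative holds. Otherwise $\Gamma_{\mathcal U}=GL_d(\mathbb Z)$, and the second alternative holds.

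(b) This follows from (a), since the stabilizer of a rational line in $GL_2(\mathbb Z)$ is virtually generated by a shear.

(c) Let $R$ be the ring, put $A=R\otimes\mathbb Q$, and identify $\mathbb Z^{2n}$ with $R\oplus R$. Take pairs with $U_i=V_i$, using the subspace $0\oplus A$ and the graphs $\{(a,ab):a\in A\}$, where $b$ runs over $0$, $1$ and a basis of $R$. A matrix preserves all these subspaces exactly when it has the form $m\oplus m$, with $m$ commuting with all right multiplications. Such an $m$ is a left multiplication. Thus $\Gamma_{\mathcal U}\cong R^\times$, and Theorem 3 applies. ∎
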